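\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\NSW}{\mathrm{NSW}}
\newcommand{\eps}{\varepsilon}
\newcommand{\baru}{\bar{u}}

\title{A Simple Auction for Fair Division of Indivisible Items}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study Nash social welfare for indivisible goods that come in several copies, when agents have diminishing utilities for further copies and a cap on their total utility. Chaudhury, Cheung, Garg, Garg, Hoefer, and Mehlhorn proved that the optimum can be approximated within $e^{1/e}+\eps$ in polynomial time. We give a short proof of their theorem. The algorithm is an auction in which an agent either takes one item or raises all of her bids. The approximation factor is obtained by adding up one inequality per agent. The accompanying guarantees are retained: envy-freeness up to one item within a factor $2+\eps$ and, in the absence of caps, approximate Pareto-optimality.
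\end{abstract}

\section{Introduction}

We want to distribute $m$ indivisible goods among $n$ agents. Good $j$ has $k_j\ge 1$ copies, also called items, and $M=\sum_j k_j$. Agent $i$ derives utility $u_{i,j,\ell}$ from her $\ell$-th copy of good $j$, where
\[ u_{i,j,1}\ge u_{i,j,2}\ge\dots\ge u_{i,j,k_j}\ge 0 . \]
She also has a cap $c_i$. Utilities and caps are nonnegative integers, except that caps may be infinite. An allocation $x$ gives $x_{ij}$ copies of good $j$ to agent $i$, with $\sum_i x_{ij}=k_j$. The utility and the capped utility of her bundle $x_i$ are
\[ u_i(x_i)=\sum_j\sum_{\ell\le x_{ij}}u_{i,j,\ell}
\qquad\text{and}\qquad
\baru_i(x_i)=\min(c_i,u_i(x_i)). \]
The objective to be maximized is the \emph{Nash social welfare}
\[ \NSW(x)=\Big(\prod_i \baru_i(x_i)\Big)^{1/n}. \]
Chaudhury et al.~\cite{CCGGHM} showed that, for every $\eps>0$, an $(e^{1/e}+\eps)$-approximation can be computed in time polynomial in the input size and $1/\eps$. We give a simpler proof of this theorem.

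Most earlier work concerns additive utilities, that is, single copies and no caps. Already this case is APX-hard~\cite{Lee}. Cole and Gkatzelis~\cite{CG} obtained the first constant factor by rounding a spending-restricted market equilibrium, and Cole et al.~\cite{CDGJMVY} lowered the factor to $2$.

Barman, Krishnamurthy, and Vaish~\cite{BKV} reached $e^{1/e}+\eps$ with an integral market equilibrium that is almost price-envy-free up to one good. They compute it by swaps along alternating paths and by price increases on sets of goods. Their analysis is a reduction to identical agents.

Feng and Li~\cite{FL} obtained the same factor, even for weighted agents, by rounding a configuration LP. Feng, Hu, and Li~\cite{FHL} replaced this LP by a compact convex program and shortened the analysis for identical agents. Viswanathan~\cite{V} has since shown that a factor slightly below $e^{1/e}$ can be achieved. These results are for additive utilities.

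Caps were first treated by Garg, Hoefer, and Mehlhorn~\cite{GHM}, and multiple copies by Anari et al.~\cite{AMOV}. For both together, Garg, Husi\'c, and V\'egh~\cite{GHV} obtain the factor $2.404$ by computing a fractional equilibrium with an auction and rounding it. The only proof of the factor $e^{1/e}+\eps$ in this generality that we know of is that of Chaudhury et al.~\cite{CCGGHM}. It rounds the utilities and extends the alternating-path algorithm of~\cite{BKV}. It then passes to an auxiliary instance, determines the structure of an optimal partly fractional allocation, and deforms the computed allocation into an extremal one.

We need none of these steps, for two reasons. First, we measure every agent against a fixed threshold instead of against the other agents. An agent receives an item only while she is below the threshold, so she never gets far above it, except by one item. There are no paths to search, and the running time follows from the fact that prices only rise. Second, we compare two allocations through one concave function, equal to $t/e$ for $t\le e$ and to $\ln t$ for $t\ge e$. This lets us treat each agent on her own, capped or not.

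Several ingredients come from earlier work. Our two invariants are relaxed forms of the equilibrium and price-envy conditions of~\cite{BKV,CCGGHM}, whose multi-copy versions draw on~\cite{AMOV}. Auctions with small increments are classical~\cite{Bertsekas,GK}. The closest algorithms are those of Chakrabarty and Goel~\cite{ChG} and Kell and Sun~\cite{KS}, which also either move one item or change the multiplier of one agent. Kell and Sun apply this scheme to a smoothed form of Nash social welfare in which every agent starts with positive utility. The concave function, with a variable breakpoint, supplies the coefficients of the linear upper bounds in~\cite[Section~3]{FHL}. Our contribution is the fixed-threshold rule and the agent-by-agent analysis, which combine these ingredients into a short proof. No outside result is used.

Section~\ref{sec:main} contains the complete proof: the algorithm (Section~\ref{sec:alg}), the approximation factor (Section~\ref{sec:factor}), the envy and Pareto guarantees (Section~\ref{sec:agents}), and the running time (Section~\ref{sec:time}). Section~\ref{sec:pef} is a supplement. It shows that the same analysis applies to the output of the original algorithm of~\cite{CCGGHM} and yields the exact constant stated there.

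\section{Algorithm and Analysis}\label{sec:main}

As in~\cite{GHM,CCGGHM}, we first replace each $u_{i,j,\ell}$ by $\min(c_i,u_{i,j,\ell})$. This changes the capped utility of no bundle, and from now on $u_{i,j,\ell}\le c_i$. Integrality will be used only through the fact that nonzero utilities are at least $1$. Fix a rational $\eps\in(0,1/4]$ and put
\[ r=1+\eps,\qquad V=\max\Big(1,\ \max_i\sum_{j,\ell}u_{i,j,\ell}\Big),\qquad W=(2V)^n . \]

\subsection{The Algorithm}\label{sec:alg}

The state consists of an allocation $x$ and a weight $w_i>0$ for each agent. We call a triple $b=(i,j,\ell)$ with $1\le \ell\le k_j$ a \emph{bid} of agent $i$ on good $j$. Its \emph{amount} is
\[ v(b)=w_i\,u_{i,j,\ell}. \]
Bids are compared and added by their amounts. For any allocation $y$, let $B_i(y)$ be the set of bids $(i,j,\ell)$ of agent $i$ with $\ell\le y_{ij}$, and let $B(y)=\bigcup_i B_i(y)$. The bids in $B_i(y)$ sum to $w_iu_i(y_i)$, and $B(y)$ contains exactly $k_j$ bids on good $j$.

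The bids in $B(x)$ are \emph{winning}, and all others are \emph{losing}. The \emph{price} $p_j$ is the amount of the lowest winning bid on $j$. Agent $i$ is \emph{capped} if $u_i(x_i)\ge c_i$. She is \emph{hungry} if she is uncapped and $w_iu_i(x_i)<1$.

\begin{algorithm}[ht]
\caption{Auction for Nash Social Welfare}\label{alg}
\DontPrintSemicolon
set $w_i\leftarrow 1/V$ for every agent $i$\;
allocate each good $j$ to its $k_j$ highest bids, breaking ties in favor of smaller $\ell$\;
\While{there is a hungry agent $i$ with $w_i\le W$}{
  \eIf{$i$ has a losing bid on some good $j$ that exceeds $p_j$}{
    \emph{transfer:} $i$ takes a copy of $j$ from an agent $k$ with a lowest winning bid on $j$\;
  }{
    \emph{raise:} $w_i\leftarrow r\,w_i$\;
  }
}
\Return{$x$}\;
\end{algorithm}

In a transfer of Algorithm~\ref{alg} we have $k\ne i$, since no losing bid of $i$ on $j$ exceeds a winning bid of $i$ on $j$. The highest losing bid of $i$ on $j$ starts to win, and the lowest winning bid of $k$ on $j$ starts to lose. So a transfer replaces a winning bid of amount $p_j$ by a strictly higher one.

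\begin{lemma}\label{lem:inv}
Prices never decrease, and the following hold throughout the algorithm.
\begin{itemize}
\item[(A)] Every losing bid on a good $j$ is at most $r p_j$.
\item[(B)] The winning bids of any agent, with a highest one left out, sum to at most $r$.
\end{itemize}
\end{lemma}

\begin{proof}
At the start the highest bids win and $w_iu_i(x_i)\le 1$ for all $i$, so (A) and (B) hold.

A transfer does not lower $p_j$, and the only new losing bid equals the old price. This preserves (A). Agent $i$ was hungry, so her winning bids other than the new one sum to less than $1$. Agent $k$ only loses a winning bid. This preserves (B).

A raise lowers no bid and hence no price. Before it, each losing bid of $i$ is at most the price of its good, and her winning bids sum to less than $1$. Multiplying her bids by $r$ therefore preserves (A) and (B).
\end{proof}

\subsection{The Approximation Factor}\label{sec:factor}

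The next two lemmas hold at any moment of the algorithm. The first one says that the winning bids nearly dominate the bids of any other allocation.

\begin{lemma}\label{lem:dom}
For every allocation $y$ and every nondecreasing function $f$ on $[0,\infty)$,
\[ \sum_{b\in B(y)} f\big(v(b)/r\big)\le\sum_{b\in B(x)} f\big(v(b)\big). \]
\end{lemma}

\begin{proof}
Each side has $k_j$ terms for good $j$. Pair every bid in $B(y)\cap B(x)$ with itself, and pair the remaining bids on $j$ arbitrarily. If $b\in B(y)\setminus B(x)$ is paired with $b'\in B(x)$, then $v(b)/r\le p_j\le v(b')$ by (A). So the inequality holds pair by pair.
\end{proof}

We will apply this to the function
\[ q(t)=\begin{cases} t/e & \text{if } 0\le t\le e,\\ \ln t & \text{if } t\ge e.\end{cases} \]
It is increasing and concave with $q(0)=0$, and hence subadditive. Also $q(t)\le t/e$ for all $t\ge0$. For $t>0$ let
\[ d(t)=q(t)-\ln t . \]
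The function $d$ has derivative $1/e-1/t<0$ on $(0,e)$ and vanishes on $[e,\infty)$. So it is nonincreasing and nonnegative, and $d(1)=1/e$.

Put $C=re^{r/e}$. Let $a_i=1$ if agent $i$ is hungry, and $a_i=w_i\baru_i(x_i)$ otherwise.

\begin{lemma}\label{lem:key}
Every allocation $y$ satisfies $\prod_i \baru_i(y_i)\le C^n\prod_i (a_i/w_i)$.
\end{lemma}

\begin{proof}
We may assume that all $\baru_i(y_i)$, and hence all caps, are positive. A capped agent has $a_i=w_ic_i$, and an uncapped agent has $a_i=\max(1,w_iu_i(x_i))$. In both cases $a_i>0$ and no winning bid of $i$ exceeds $a_i$. Define
\[ z_i=\frac{w_i\baru_i(y_i)}{r}\qquad\text{and}\qquad Q_i=\sum_{b\in B_i(x)}q(v(b)). \]
Since $z_i\le\sum_{b\in B_i(y)}v(b)/r$ and $q$ is increasing and subadditive, Lemma~\ref{lem:dom} gives
\begin{equation}\label{eq:total}
\sum_i q(z_i)\le\sum_{b\in B(y)}q\big(v(b)/r\big)\le\sum_i Q_i .
\end{equation}
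We claim that every agent $i$ satisfies
\begin{equation}\label{eq:agent}
Q_i\le \ln a_i+d(z_i)+r/e .
\end{equation}

Suppose first that $i$ is capped or $a_i\ge e$. Then $d(a_i)\le d(z_i)$, because $z_i\le w_ic_i=a_i$ in the former case and $d(a_i)=0$ in the latter. Her highest winning bid contributes at most $q(a_i)$ to $Q_i$. By (B), the others together contribute at most $r/e$. Hence
\[ Q_i\le q(a_i)+r/e=\ln a_i+d(a_i)+r/e\le\ln a_i+d(z_i)+r/e . \]
Otherwise $i$ is uncapped and $1\le a_i<e$. Her winning bids sum to at most $a_i$, and hence
\[ Q_i\le a_i/e=\ln a_i+d(a_i)\le \ln a_i+d(1)=\ln a_i+1/e . \]
As $d(z_i)\ge0$, this proves~\eqref{eq:agent}.

Now substitute~\eqref{eq:agent} into~\eqref{eq:total} and use $q-d=\ln$. We obtain $\sum_i\ln z_i\le\sum_i\ln a_i+nr/e$, which is the assertion.
\end{proof}

\begin{theorem}\label{thm:main}
The allocation $x$ returned by Algorithm~\ref{alg} and an optimal allocation $x^*$ satisfy
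\[ \NSW(x^*)\le re^{r/e}\cdot\NSW(x)\le (e^{1/e}+3\eps)\cdot\NSW(x). \]
\end{theorem}

\begin{proof}
As a function of $\eps$, the number $C$ is convex. It equals $e^{1/e}>1.44$ at $\eps=0$ and is less than $1.98$ at $\eps=1/4$. Hence $C<2$ and $C\le e^{1/e}+3\eps$.

We may assume $\NSW(x^*)>0$, so that $\prod_i\baru_i(x_i^*)\ge1$. Each factor $a_i/w_i$ equals $1/w_i$ or $\baru_i(x_i)$ and is therefore at most $V$. If some agent were hungry at termination, her factor would be less than $1/W$, and Lemma~\ref{lem:key} would give $1<2^nV^{n-1}/W\le 1$. So nobody is hungry. Then $a_i/w_i=\baru_i(x_i)$ for all $i$, and Lemma~\ref{lem:key} states that $\NSW(x^*)\le C\cdot\NSW(x)$.
\end{proof}

\noindent\textbf{Remark.} The factors stated in~\cite{CCGGHM} are $F=\exp(e^{-1/(1+4\eps)})$ for instances rounded to powers of $r$, and $rF$ in general. We have $\ln F=e^{-1}e^{4\eps/(1+4\eps)}\ge(1+2\eps)/e$, and so $C\le rF$. With parameter $\eps/2$, Algorithm~\ref{alg} achieves the factor $F$ on rounded and unrounded instances alike, since $\eps/2+(1+\eps/2)/e\le(1+2\eps)/e$.

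\subsection{Guarantees for the Agents}\label{sec:agents}

Let $x$ and $w$ be the final allocation and weights. A capped agent has the largest capped utility she can get and envies nobody. For the other agents, envy up to one item is bounded by the factor $1+r^2\le 2+3\eps$. We write $x_k-g$ for the bundle $x_k$ with one copy of good $g$ removed.

\begin{theorem}\label{thm:ef}
For every uncapped agent $i$ and every agent $k$ with a nonempty bundle, there is a good $g$ in $x_k$ with $u_i(x_k-g)\le(1+r^2)\,u_i(x_i)$.
\end{theorem}

\begin{proof}
Let $g$ be the good of a highest winning bid of $k$, and let $s_j$ be the number of copies of $j$ in $s=x_k-g$. Every winning bid on $j$ is at least $p_j$, so (B) gives $\sum_j s_jp_j\le r$. The number $w_iu_i(s)$ is the sum of the bids $(i,j,\ell)$ with $\ell\le s_j$. We split these into winning and losing bids and apply (A) to the latter:
\[ w_iu_i(s)\le w_iu_i(x_i)+r\sum_j s_jp_j\le w_iu_i(x_i)+r^2 . \]
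If $i$ is not hungry, then $w_iu_i(x_i)\ge1$ and we are done. If she is hungry, then $w_i>W\ge2>r^2$. Thus $u_i(x_i)<1$, which means $u_i(x_i)=0$. Then $u_i(s)\le r^2/w_i<1$, and so $u_i(s)=0$ as well.
\end{proof}

Lemma~\ref{lem:dom} with $f(t)=t$ shows that every allocation $y$ satisfies
\[ \sum_i w_iu_i(y_i)\le r\sum_i w_iu_i(x_i). \]
For instances without caps, this is approximate Pareto-optimality in the form proved in~\cite{CCGGHM}. In particular, no allocation gives every agent at least $r$ times her utility in $x$ and some agent more than that.

\subsection{Running Time}\label{sec:time}

\begin{theorem}\label{thm:time}
Algorithm~\ref{alg} stops after $O(n^2M\eps^{-1}\log(2V))$ iterations. Its running time is polynomial in the input size and $1/\eps$.
\end{theorem}

\begin{proof}
The weight of an agent takes at most $L=1+\log_r(VW)=O(n\eps^{-1}\log(2V))$ values in $[1/V,W]$, and she acts only at these values. Consider a period in which $w_i$ is constant. Each transfer to $i$ makes one of her $M$ bids win. If this bid is displaced later in the period, it equals the price of its good at that moment. Prices never decrease, so it cannot exceed the price, and hence cannot win, again in the period. Thus $i$ performs at most $M$ transfers and one raise per value of $w_i$, and there are at most $n(M+1)L$ iterations.

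An iteration takes $O(nM)$ arithmetic operations. All weights have the form $r^s/V$ with an integer $0\le s\le L$, so all numbers have polynomial length.
\end{proof}

Theorems~\ref{thm:main} and~\ref{thm:time}, applied with $\eps/3$, prove the theorem of Chaudhury et al. Their bound on the number of iterations is $n^3M^2\log_r(MU)$, where $U$ is the ratio of the largest to the smallest nonzero utility. If we divide all utilities and caps by the smallest nonzero utility, then $V\le MU$ and our bound becomes $O(n^2M\log_r(2MU))$.

\section{Price-Envy-Free Allocations}\label{sec:pef}

The algorithm of~\cite{CCGGHM} returns an allocation $x$ and a bang-per-buck ratio $\alpha_i$ for each agent. Put $w_i=1/\alpha_i$ and $\gamma=4\eps$. In our terms, the equilibrium and price-envy conditions on this output imply the following.
\begin{itemize}
\item[(A$'$)] No losing bid exceeds a winning bid on the same good.
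\item[(B$'$)] For every uncapped agent $i$ and every agent $k$, the winning bids of $k$, with a highest one left out, sum to at most $(1+\gamma)w_iu_i(x_i)$.
\end{itemize}
The proof of Lemma~\ref{lem:key} applies to any such allocation. By moving the breakpoint of $q$, we obtain exactly the constant stated in~\cite{CCGGHM}.\footnote{The last step in Section~2.3 of the arXiv version of~\cite{CCGGHM} takes $\exp(e^{-1/(1+\gamma)})$ to be the maximum of $((1+\gamma)\delta)^{1/\delta}$. The maximum is the slightly larger number $e^{(1+\gamma)/e}$, attained at $\delta=e/(1+\gamma)$. This does not affect the factor $e^{1/e}+\eps$, and Theorem~\ref{thm:pef} shows that the stated constant is valid.}

\begin{theorem}\label{thm:pef}
Let $0\le\gamma\le1$. If an allocation $x$ and positive weights $w$ satisfy \textup{(A$'$)} and \textup{(B$'$)}, then $\NSW(y)\le\exp(e^{-1/(1+\gamma)})\cdot\NSW(x)$ for every allocation $y$.
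\end{theorem}

\begin{proof}
We may assume that $\NSW(y)>0$ and that some agent is uncapped, since otherwise there is nothing to prove. By (A$'$), Lemma~\ref{lem:dom} holds with $1$ in place of $r$. Taking for $f$ the indicator function of $t>0$, we see that at least $n$ winning bids are positive. If an uncapped agent had none of them, then by (B$'$) every other agent would have at most one, which is too few. So we can scale all weights by a common factor to make the minimum of $w_iu_i(x_i)$ over the uncapped agents equal to $1$. Then nobody is hungry, and (B) holds with $\rho=1+\gamma$ in place of $r$.

Let $\theta=\rho e^{1/\rho}$. Redefine $q(t)$ as $t/\theta$ for $t\le\theta$ and as $1+\ln(t/\theta)$ for $t\ge\theta$. Then $q$ is increasing and subadditive, and $q(t)\le t/\theta$. The function $d=q-\ln$ is nonincreasing, and it is constant on $[\theta,\infty)$. From $\rho\ln\rho-\gamma=\int_0^\gamma\ln(1+s)\,ds\le\gamma^2/2$ and $e^{-1/\rho}\ge1-1/\rho\ge\gamma/2$ we get
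\[ \ln\theta-1=\frac{\rho\ln\rho-\gamma}{\rho}\le\frac{\gamma e^{-1/\rho}}{\rho}=\frac{\gamma}{\theta},
\qquad\text{and so}\qquad
d(1)-d(\theta)=\frac1\theta+\ln\theta-1\le\frac\rho\theta . \]

Put $z_i=w_i\baru_i(y_i)$ and $a_i=w_i\baru_i(x_i)$, and define $Q_i$ with the new function $q$. As in~\eqref{eq:total}, we have $\sum_iq(z_i)\le\sum_iQ_i$. If $i$ is capped or $a_i\ge\theta$, then $d(a_i)\le d(z_i)$, and as before
\[ Q_i\le q(a_i)+\rho/\theta\le\ln a_i+d(z_i)+\rho/\theta . \]
Otherwise $i$ is uncapped and $1\le a_i<\theta$, and
\[ Q_i\le a_i/\theta\le\ln a_i+d(1)\le\ln a_i+d(\theta)+\rho/\theta\le\ln a_i+d(z_i)+\rho/\theta . \]
Summing over $i$ gives $\sum_i\ln z_i\le\sum_i\ln a_i+n\rho/\theta$. Since $\rho/\theta=e^{-1/(1+\gamma)}$, the theorem follows.
\end{proof}

\end{document}
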